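\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\PM}{\mathfrak{M}_{\mathfrak p}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\cls}{cls}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Compactness for parametric b-measures]{A short proof of the compactness
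theorem for parametric b-measures, with application to slow-fast systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo, Novo, Obaya and Sanz proved that a set of parametric b-measures with
equicontinuous $m$-bounds and bounded $l$-bounds has compact closure. We derive
this from Tychonoff's theorem and one estimate for step functions. The same
argument shows that the natural topologies agree on the closure and that the
closure keeps the bounds. We then give a short, self-contained proof of their
theorem on slow-fast systems, for both the slow and the fast variables.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This paper simplifies the compactification of families of Carath\'eodory ordinary
differential equations (ODEs) by parametric b-measures, due to Longo, Novo, Obaya
and Sanz~\cite{LNOS}. Their main theorem \cite[Theorem~4.13]{LNOS} says that
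equicontinuous $m$-bounds and bounded $l$-bounds imply relative compactness for
two topologies, $\sigma_D$ and $\sigma_\Theta$. Their main application
\cite[Theorem~7.6]{LNOS} describes the singular limit of a slow-fast system. We
prove both in full, and we use no result of~\cite{LNOS}.

Limits of translates of a Carath\'eodory equation need not be ODEs.
Artstein~\cite{A77} obtained a compact hull by admitting generalized equations in
the sense of Kurzweil~\cite{Ku}. Longo~\cite{Lo} and Longo et al.~\cite{LNO}
studied $\sigma_D$ and $\sigma_\Theta$ on spaces of Carath\'eodory functions,
and~\cite{LNOS} extends them to measures. The proof of compactness given there,
the only one known to us, has three parts. Bounds are transferred to limits by
vague compactness and regularity of measures. The two topologies are then
identified by means of a partition of unity, auxiliary b-measures and a five-term
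estimate. Finally, a limit is extracted by a diagonal process, shown to be of
bounded variation, and supplied with bounds by further extractions.

We treat the bounds as unknowns, on the same footing as the b-measure. In terms of
primitives, the hypotheses become non-strict linear inequalities, each involving
finitely many real coordinates. They define a closed subset of a product of
compact intervals. On this set Riemann sums are continuous, and integrals are
uniform limits of Riemann sums. This replaces all three parts. The use of
primitives comes from~\cite{Ku,A77,LNOS}. The removal of atoms from a bound and the
uniform convergence of Riemann sums both appear in~\cite{LNOS}. The use of
Tychonoff's theorem follows the classical proof of the Banach--Alaoglu theorem.

For slow-fast systems, \cite{LNOS} takes the existence of solutions and the limit
of the slow motion from Artstein~\cite{A99}, whose hypotheses on the $m$-bounds
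are stronger. The fast motion is treated by adapting the iteration of Longo et
al.~\cite{LOS}, which needs a forward attraction theorem and a comparison lemma.
We deduce all three conclusions from one fact: on time intervals of fixed length,
solutions are close to orbits of the skew-product semiflow. Comparison on such
intervals, and the induction which gives boundedness, are ideas found
in~\cite{LOS}. We arrange them as in the theory of pseudotrajectories of Bena\"im
and Hirsch~\cite{BH} and Bena\"im and Schreiber~\cite{BS}. The description of slow
limits by invariant measures is due to Artstein and Vigodner~\cite{AV} and
Artstein~\cite{A99}.

Section~\ref{sec:int} recalls parametric b-measures and proves the estimate for
step functions. Section~\ref{sec:comp} proves the compactness theorem. The rest
concerns only the application: Section~\ref{sec:hull} constructs the semiflow, and
Section~\ref{sec:sf} treats the singular limit.

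We close with notation and a fact from measure theory. The closed Euclidean ball of
radius $r$ about the origin is $B_r$, and $\|\cdot\|_I$ is the supremum norm on
$I$. A \emph{modulus} is a continuous non-decreasing map $\R^+\to\R^+$ vanishing
at $0$. The letter $I$ denotes a compact interval $[s,t]$ with $s<t$. We put
$|I|=t-s$, and $G(I)=G(t)-G(s)$ for $G\colon\R\to\R$.

A difference $G$ of two non-decreasing functions has a Lebesgue--Stieltjes measure
on bounded Borel sets, determined by $dG(s,t]=G(t^+)-G(s^+)$. It is linear in $G$,
positive if $G$ is non-decreasing, and atomless if $G$ is continuous. Writing
$|\mu|$ for the total variation of $\mu$, we have
\begin{equation}\label{eq:LS}
|F(I)|\le G(I)\ \text{ for all } I\quad\Longrightarrow\quad
dF\text{ is defined and }|dF|\le dG\,.
\end{equation}
Indeed, $G+F$ and $G-F$ are non-decreasing, so that $\pm dF\le dG$.

\section{Parametric b-measures and their integrals along curves}\label{sec:int}
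The definitions are those of~\cite{LNOS}. A \emph{b-measure} is a real function on
the bounded Borel sets of $\R$ which restricts to an atomless signed measure on
each compact interval. Let $\M_c^+$ be the set of atomless, locally finite,
positive Borel measures on $\R$. Fix moduli $\omega_1\le\omega_2\le\cdots$.

\begin{defn}
A \emph{parametric b-measure} on $\R^N$ is a family $\nu=\{\nu_y\}_{y\in\R^N}$ of
b-measures admitting, for every $j\ge1$, an \emph{$m$-bound} $m_j\in\M_c^+$ and an
\emph{$l$-bound} $l_j\in\M_c^+$:
\begin{equation}\label{eq:bounds}
|\nu_y|\le m_j\,,\qquad |\nu_y-\nu_z|\le\omega_j(|y-z|)\,l_j
\qquad\text{for } y,z\in B_j\,.
\end{equation}
These families form a vector space $\PM$.
\end{defn}

Let $t_1<\dots<t_k$ be a partition of $I$, and let $u\colon I\to\R^N$ be a step
function, equal to $u_i$ on $[t_i,t_{i+1})$ and to $u_{k-1}$ at $t_k$. Put
\[
\int_I d\nu_{u(s)}=\sum_{i=1}^{k-1}\nu_{u_i}[t_i,t_{i+1}]\,.
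\]
There are no atoms, so refining the partition does not change the sum. The
\emph{Riemann sums} of a continuous curve $y$ are obtained by taking
$u_i=y(\tau_i)$ with $\tau_i\in[t_i,t_{i+1}]$. Their limit as the mesh tends to
$0$ is, by definition, $\int_I d\nu_{y(s)}$.

\begin{lem}\label{lem:step}
This limit exists. If each of $u,v\colon I\to B_j$ is continuous or a step
function, then
\begin{equation}\label{eq:step}
\Big|\int_I d\nu_{u(s)}\Big|\le m_j(I)\,,\qquad
\Big|\int_I d\nu_{u(s)}-\int_I d\nu_{v(s)}\Big|\le l_j(I)\,\omega_j(\|u-v\|_I)\,.
\end{equation}
\end{lem}
\begin{proof}
For step functions, sum~\eqref{eq:bounds} over a common partition. The step
functions defining the Riemann sums of $y$ converge uniformly to $y$, so these sums
are Cauchy by the second inequality. Both inequalities pass to the limit.
\end{proof}
Like the sums, the integral is linear in $\nu$ and additive over adjacent
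intervals.

\section{Compactness in the space of parametric b-measures}\label{sec:comp}
Let $D\subset\R^N$ be countable and dense. Let $\Theta=\{\theta_j^I\}$ be any
family of moduli, indexed by the integers $j\ge1$ and the intervals $I$ with
rational endpoints. The set $\K_j^I$ of curves $y\colon I\to B_j$ with
$|y(t)-y(s)|\le\theta_j^I(|t-s|)$ for $s,t\in I$ is compact in $C(I,\R^N)$, by the
Arzel\`a--Ascoli theorem.

\begin{defn}
The topologies $\sigma_D$ and $\sigma_\Theta$ on $\PM$ are given, respectively, by
the seminorms
\[
p_{I,y}(\nu)=|\nu_y(I)|\quad(y\in D)\,,\qquad
p_{I,j}(\nu)=\sup_{y\in\K_j^I}\Big|\int_I d\nu_{y(s)}\Big|\quad(j\ge1)\,,
\]
where $I$ has rational endpoints.
\end{defn}
Constant curves show that $\sigma_D\le\sigma_\Theta$. If all $p_{I,y}(\nu)$ vanish,
then $\nu_y=0$ for $y\in D$, and hence for all $y$ by~\eqref{eq:bounds}. So both
topologies are Hausdorff. They are metrizable, as the seminorms are countable in
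number.

\begin{defn}\label{def:E}
A set $E\subset\PM$ has \emph{equicontinuous $m$-bounds and bounded $l$-bounds} if
its elements admit bounds $m_j^\nu,l_j^\nu$ such that, for each $j$, the functions
\[
\alpha_j(h)=\sup_{\nu\in E,\,t\in\R}m_j^\nu[t,t+h]\,,\qquad
\beta_j(h)=\sup_{\nu\in E,\,t\in\R}l_j^\nu[t,t+h]
\]
satisfy $\lim_{h\to0^+}\alpha_j(h)=0$ and $\beta_j(1)<\infty$.
\end{defn}
Subdividing intervals shows that $\alpha_j$ and $\beta_j$ are then finite
everywhere. The set $E$ is contained in
\begin{equation}\label{eq:C}
\CC=\left\{\nu\in\PM\ \middle|\
\begin{array}{l}\nu\text{ admits bounds with } m_j(I)\le\alpha_j(|I|)\\
\text{and } l_j(I)\le\beta_j(|I|)\text{ for all } j \text{ and } I\end{array}\right\}.
\end{equation}

\begin{thm}\label{thm:compact}
If $E\subset\PM$ has equicontinuous $m$-bounds and bounded $l$-bounds, then
$\cls_{(\PM,\T)}(E)$ is compact for $\T\in\{\sigma_D,\sigma_\Theta\}$. More
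precisely:
\begin{itemize}
\item[(i)] the two topologies agree on $\CC$, and $\CC$ is compact;
\item[(ii)] for every $I$, the map $(\nu,y)\mapsto\int_I d\nu_{y(s)}$ is continuous
on $\CC\times C(I,\R^N)$.
\end{itemize}
\end{thm}
\begin{proof}
Let $X$ be the set of families $\xi=(F_y,M_j,L_j)_{y\in\R^N,\,j\ge1}$ of functions
$\R\to\R$ which vanish at $0$ and satisfy, for all $I$, $j$ and $y,z\in B_j$,
\begin{equation}\label{eq:X}
\begin{gathered}
|F_y(I)|\le M_j(I)\le\alpha_j(|I|)\,,\qquad 0\le L_j(I)\le\beta_j(|I|)\,,\\
|F_y(I)-F_z(I)|\le\omega_j(|y-z|)\,L_j(I)\,.
\end{gathered}
\end{equation}
Give $X$ the product topology, with coordinates $F_y(t)$, $M_j(t)$, $L_j(t)$. The
conditions are closed and they bound each coordinate. By Tychonoff's theorem, $X$
is compact. Define $\Phi(\xi)=\{dF_y\}_{y\in\R^N}$.

\emph{The image of $\Phi$ is $\CC$.} Every $\nu\in\CC$ is attained: take the
primitives of $\nu_y$, $m_j$ and $l_j$ which vanish at $0$. Conversely, let
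$\xi\in X$. Since $\alpha_j(0^+)=0$, the functions $M_j$ and $F_y$ are continuous.
Thus $m_j=dM_j$ and $\nu_y=dF_y$ are atomless, $m_j(I)\le\alpha_j(|I|)$,
and~\eqref{eq:LS} gives
\[
|\nu_y|\le m_j\,,\qquad|\nu_y-\nu_z|\le\omega_j(|y-z|)\,dL_j
\qquad\text{for } y,z\in B_j\,.
\]
The atoms of $dL_j$ form a countable set $Z_j$, which is null for
$|\nu_y-\nu_z|$. We may therefore replace $dL_j$ by the atomless measure
$l_j(A)=dL_j(A\setminus Z_j)$. Moreover,
$l_j[s,t]=l_j(s,t)\le L_j(t)-L_j(s)\le\beta_j(t-s)$. Hence $\Phi(\xi)\in\CC$.

\emph{The map $\Phi$ is continuous for $\sigma_\Theta$.} Fix any $I$ and put
$J(\xi,u)=\int_I d\Phi(\xi)_{u(s)}$. For a step function $u$,
$J(\xi,u)=\sum_i\big(F_{u_i}(t_{i+1})-F_{u_i}(t_i)\big)$ is continuous in $\xi$.
For $u,v$ as in Lemma~\ref{lem:step},
\begin{equation}\label{eq:J}
\sup_{\xi\in X}|J(\xi,u)-J(\xi,v)|\le\beta_j(|I|)\,\omega_j(\|u-v\|_I)\,.
\end{equation}
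So, for a continuous curve $y$, the function $J(\cdot,y)$ is a uniform limit of
continuous functions. By~\eqref{eq:J} again, $J$ is jointly continuous on
$X\times C(I,\R^N)$. If $I$ has rational endpoints, the compactness of $\K_j^I$
now gives
\[
p_{I,j}\big(\Phi(\xi)-\Phi(\xi_0)\big)
=\sup_{y\in\K_j^I}|J(\xi,y)-J(\xi_0,y)|\to0\qquad\text{as }\xi\to\xi_0\,.
\]

It follows that $\CC=\Phi(X)$ is $\sigma_\Theta$-compact. The weaker Hausdorff
topology $\sigma_D$ must agree with $\sigma_\Theta$ on it, which is (i). For
either topology $\CC$ is closed and contains $E$, so the closure of $E$ is compact.

Finally, $\Phi\colon X\to\CC$ is a continuous surjection of compact Hausdorff
spaces, hence a quotient map. Thus $J(\cdot,y)$ descends to a continuous function
on $\CC$, and~\eqref{eq:J} yields (ii).
\end{proof}

\begin{rmk}
Since the closure of $E$ lies in $\CC$, it is the same for both topologies, and it
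has equicontinuous $m$-bounds and bounded $l$-bounds, controlled by the same
$\alpha_j$ and $\beta_j$.
\end{rmk}

\section{The hull and the induced skew-product semiflow}\label{sec:hull}
We turn to the application. In the fast time $\tau=t/\ep$, the slow-fast problem
for $(x,y)\in\R^n\times\R^m$ is
\begin{equation}\label{eq:sf}
x'=\ep f(x,y)\,,\quad y'=g(x,y,\tau)\,,\qquad x(0)=x_0\,,\quad y(0)=y_0\,.
\end{equation}
Assumptions~\ref{as:1} and~\ref{as:2} below are Assumptions~7.1 and~7.2
of~\cite{LNOS}. Each remains in force once it has been stated.

\begin{assu}\label{as:1}
The map $f$ is continuous, and $|f(x,y)|\le a+b|x|$ for some $a,b>0$. The map $g$
is measurable in $\tau$. There are moduli $\omega_1\le\omega_2\le\cdots$ and
nonnegative $\wt m_j,\wt l_j\in L^1_{loc}$ such that, for almost every $\tau$,
\begin{gather*}
|g(x,y,\tau)|\le\wt m_j(\tau)\,,\\
|g(x_1,y_1,\tau)-g(x_2,y_2,\tau)|\le
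\wt l_j(\tau)\big[\omega_j(|x_1-x_2|)+|y_1-y_2|\big]
\end{gather*}
whenever all the space variables have norm at most $j$. The functions
$\alpha_j(h)=\sup_s\int_s^{s+h}\wt m_j$ and $\beta_j(h)=\sup_s\int_s^{s+h}\wt l_j$
are finite, and $\alpha_j(0^+)=0$.
\end{assu}

Let $\CC$ be the set~\eqref{eq:C} on $\R^{n+m}$, for the moduli
$s\mapsto\omega_j(s)+s$. For $\bar\nu\in\CC^m$ we write $\bar\nu^x_y$ instead of
$\bar\nu_{(x,y)}$, and we integrate componentwise. The formula
$(\bar\nu_g)^x_y(A)=\int_Ag(x,y,\tau)\,d\tau$ defines $\bar\nu_g\in\CC^m$.
Translation is given by $(\nu{\cdot}t)_z(A)=\nu_z(A+t)$. The identities
\begin{equation}\label{eq:ident}
\int_I d(\bar\nu_g)_{u(s)}=\int_I g(u(s),s)\,ds\,,\qquad
\int_I d(\nu{\cdot}t)_{u(s+t)}=\int_{I+t}d\nu_{u(s)}
\end{equation}
hold for step functions $u$, and hence for continuous $u$ by uniform approximation.

Translation preserves $\CC$. It is continuous on $\R\times\CC$, because
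$\nu_z(I+t)$ is continuous in $\nu$ by Theorem~\ref{thm:compact}(ii), and
$|\nu_z(I+t)-\nu_z(I+s)|\le2\alpha_j(|t-s|)$ for $z\in B_j$. Therefore the
\emph{hull} $\HH=\cls\{\bar\nu_g{\cdot}t\mid t\in\R\}\subset\CC^m$ is a compact
metrizable space with a continuous flow. We denote by $\Om(\bar\nu_g)$ the
omega-limit set of $\bar\nu_g$.

\begin{lem}\label{lem:unique}
For $(\bar\nu,x,z)\in\HH\times\R^n\times\R^m$ and $T>0$, the layer equation
\begin{equation}\label{eq:layer}
y(\tau)=z+\int_0^\tau d\bar\nu^{\,x}_{y(s)}
\end{equation}
has at most one continuous solution on $[0,T]$.
\end{lem}
\begin{proof}
Write $\bar\nu=\lim_k\bar\nu_g{\cdot}t_k$. The components of
$y\mapsto(\bar\nu_g{\cdot}t_k)^x_y$ lie in one set of the form~\eqref{eq:C} on
$\R^m$, with every modulus equal to the identity. By Theorem~\ref{thm:compact}(i)
they converge in that set along a subsequence. By part (ii) for constant curves,
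the limits are the components of $y\mapsto\bar\nu^x_y$. These therefore have
$l$-bounds for the identity modulus. Let $l_j\in\M_c^+$ be their sum.

Suppose that two solutions with values in $B_j$ agree at $s<T$. On $I=[s,s+h]$,
\eqref{eq:step} gives $\|y_1-y_2\|_I\le l_j(I)\|y_1-y_2\|_I$, and $l_j(I)<1$ for
small $h$. So they agree on $I$, and the largest interval $[0,s]$ on which they
agree is $[0,T]$.
\end{proof}

\begin{assu}\label{as:2}
Every equation~\eqref{eq:layer} has a solution $y(\tau,\bar\nu,x,z)$ defined for
all $\tau\ge0$. For each compact $K\subset\R^n$ the solutions are \emph{uniformly
ultimately bounded} \cite[Definition~3.2]{LOS}: there are $c>0$ and, for each
$\rho>0$, a time $T(\rho)>0$ such that
\begin{equation}\label{eq:uub}
|y(\tau,\bar\nu_g{\cdot}s,x,z)|\le c\qquad
\text{for }\tau\ge T(\rho),\ s\in\R,\ x\in K,\ z\in B_\rho\,.
\end{equation}
\end{assu}

The next lemma is the classical compactness argument for continuous dependence. We
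allow the parameter $x$ to vary in time.

\begin{lem}\label{lem:limit}
Let $0\le T_k\le T$ and $\bar\nu_k\in\HH$, and let the continuous curves
$(x_k,y_k)$ satisfy
\[
y_k(\tau)=y_k(0)+\int_0^\tau d(\bar\nu_k)^{x_k(s)}_{y_k(s)}\,,\qquad
0\le\tau\le T_k\,.
\]
If $\bar\nu_k\to\bar\nu$, $y_k(0)\to z$ and $\|x_k-x\|_{[0,T_k]}\to0$ for a constant
$x$, then $\|y_k-y(\cdot,\bar\nu,x,z)\|_{[0,T_k]}\to0$.
\end{lem}
\begin{proof}
Put $y=y(\cdot,\bar\nu,x,z)$ and suppose that the conclusion fails. Passing to a
subsequence and decreasing $T_k$, we find $\delta>0$ with $|y_k-y|\le\delta$ on
$[0,T_k]$ and equality at $T_k$. Extend $x_k$ and $y_k$ to $[0,T]$ by their values
at $T_k$. These curves are uniformly bounded, so the $y_k$ are equicontinuous by
the first inequality in~\eqref{eq:step}. Along a further subsequence,
$T_k\to T_*$ and $y_k\to y_*$ uniformly, with $y_*(0)=z$. By
Theorem~\ref{thm:compact}(ii), $y_*$ satisfies~\eqref{eq:layer} for $\tau<T_*$.
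Uniqueness and continuity give $y_*(T_*)=y(T_*)$, whereas
$|y_*(T_*)-y(T_*)|=\delta$.
\end{proof}

Fix a metric on $\HH$, and let $\dd$ denote the maximum metric on products. For a
compact $K\subset\R^n$, put $W_K=\HH\times K\times\R^m$ and
\[
\pi_\tau(\bar\nu,x,z)=\big(\bar\nu{\cdot}\tau,\,x,\,y(\tau,\bar\nu,x,z)\big)\,,
\qquad\tau\ge0\,.
\]
This is a semiflow on $W_K$ by~\eqref{eq:ident} and Lemma~\ref{lem:unique}. It is
continuous by Lemma~\ref{lem:limit} with constant $x_k$. Hence~\eqref{eq:uub}
extends from the translates of $\bar\nu_g$ to all of $\HH$, and the compact set
$\HH\times K\times B_c$ absorbs every bounded set.

A continuous semiflow on a complete metric space with a compact absorbing set has a
\emph{global attractor}: a compact set which every $\pi_\tau$ maps onto itself and
which attracts each bounded set uniformly \cite[Theorem~1.36]{KR}. Denote it by
$\A_K$. For $K=\{x\}$ we drop the middle coordinate and write $\pi^x$ and
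$\A^x\subset\HH\times\R^m$. The section of $\A_K$ at $x\in K$ is compact and
$\pi^x$-invariant. Being attracted by $\A^x$, it is contained in $\A^x$.

\section{Application to slow-fast systems}\label{sec:sf}
Given a compact $K\subset\R^n$, an \emph{$\ep$-trajectory over $K$} is a curve
\[
w(\tau)=\big(\bar\nu_g{\cdot}\tau,x(\tau),y(\tau)\big)\in W_K\,,\qquad
0\le\tau\le S\,,
\]
where $(x,y)$ solves~\eqref{eq:sf}. In the next statement, the required smallness
of $\ep$ does not depend on the trajectory or on $S$.

\begin{prop}\label{prop:pseudo}
The $\ep$-trajectories over $K$ have the following properties.
\begin{itemize}
\item[(i)] There is a compact $C\subset W_K$ which contains them all for small
$\ep$.
\item[(ii)] Given $T,\delta>0$, for small $\ep$ we have
$\dd(w(\tau+T),\pi_Tw(\tau))<\delta$ whenever $0\le\tau\le S-T$.
\item[(iii)] Given $\delta>0$ there is $T>0$, depending only on $\delta$, $y_0$ and
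the semiflow on $W_K$, such that for small $\ep$ we have
$\dd(w(\tau),\A_K)<\delta$ whenever $T\le\tau\le S$.
\end{itemize}
\end{prop}
\begin{proof}
Let $Q\subset W_K$ be compact and $T,\delta>0$. We claim that, for small $\ep$,
\begin{equation}\label{eq:pseudo}
\dd\big(w(\tau+s),\pi_sw(\tau)\big)<\delta\qquad
\text{if } w(\tau)\in Q\text{ and }0\le s\le\min\{T,S-\tau\}\,.
\end{equation}
Otherwise there are counterexamples $w_k,\tau_k,s_k$ with $\ep_k\to0$ and
$w_k(\tau_k)\to(\bar\nu,x,z)$. As $f$ is bounded on $K\times\R^m$, the slow
component of $w_k$ tends to $x$ uniformly on $[\tau_k,\tau_k+s_k]$.
By~\eqref{eq:ident}, Lemma~\ref{lem:limit} with
$\bar\nu_k=\bar\nu_g{\cdot}\tau_k$ applies both to $w_k(\tau_k+\cdot)$ and to the
$\pi$-orbit of $w_k(\tau_k)$. So the fast components of $w_k(\tau_k+s_k)$ and
$\pi_{s_k}w_k(\tau_k)$ are both $y(s_k,\bar\nu,x,z)+o(1)$. Their slow components
tend to $x$, and their components in $\HH$ are equal. This is a contradiction.

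(i) Apply~\eqref{eq:pseudo} with $Q=\HH\times K\times B_\rho$, $T=T(\rho)$ and
$\delta=1$, where $\rho=\max\{c+1,|y_0|\}$. Since
$\pi_TQ\subset\HH\times K\times B_c$, induction gives $w(iT)\in Q$ for all
integers $i$ with $0\le iT\le S$. Hence $w$ stays in the closed $1$-neighbourhood
$C$ of $\bigcup_{0\le s\le T}\pi_sQ$ in $W_K$, which is compact.

(ii) Apply~\eqref{eq:pseudo} with $Q=C$.

(iii) Choose $T$ so that $\pi_TC$ lies within $\delta/2$ of $\A_K$. By (ii), for
small $\ep$ the point $w(\tau)$ is at distance less than $\delta/2$ from
$\pi_Tw(\tau-T)\in\pi_TC$.
\end{proof}

For $p\in\HH\times K$, the fiber of $\A_K$ and its \emph{parametric inflation}
(see~\cite{KR,LOS}) are
\[
A_p=\{z\in\R^m\mid(p,z)\in\A_K\}\,,\qquad
A_p[\delta]=\bigcup_{\dd(q,p)\le\delta}A_q\,.
\]
Let $M(x)$ be the set of projections to $\R^m$ of the $\pi^x$-invariant probability
measures supported in $\A^x\cap(\Om(\bar\nu_g)\times\R^m)$. Since $f$ is only
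continuous, \eqref{eq:sf} may have several maximal solutions, and
$(x_\ep(\tau),y_\ep(\tau))$ denotes any of them.

\begin{thm}\label{thm:sf}
Suppose that Assumptions~{\rm\ref{as:1}} and~{\rm\ref{as:2}} hold, and let $t_0>0$.
For small $\ep$, the solution $(x_\ep,y_\ep)$ is defined on $[0,t_0/\ep]$.
Moreover:
\begin{itemize}
\item[(i)] Any sequence of values of $\ep$ tending to $0$ has a subsequence
$\ep_k\downarrow0$ along which $x_{\ep_k}(t/\ep_k)$ converges, uniformly on
$[0,t_0]$, to a solution $x_*(t)$ of
\[
\dot x\in\Big\{\int_{\R^m}f(x,y)\,d\mu(y)\ \Big|\ \mu\in M(x)\Big\}\,,\qquad
x(0)=x_0\,.
\]
\item[(ii)] Let $r>0$, $K=x_*([0,t_0])+B_r$ and
$p_k(\tau)=(\bar\nu_g{\cdot}\tau,x_*(\ep_k\tau))$. For each $\delta>0$ there are
$T>0$, depending only on $\delta$, $y_0$ and the semiflow on $W_K$, and $k_0$ with
$2T<t_0/\ep_{k_0}$, such that
\[
\dist\big(y_{\ep_k}(\tau),A_{p_k(\tau)}[\delta]\big)\le\delta\qquad
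\text{for } k\ge k_0 \text{ and }\tau\in[T,t_0/\ep_k]\,.
\]
If $\A_K$ is the graph of a continuous map $\eta\colon\HH\times K\to\R^m$, the same
holds with the conclusion $|y_{\ep_k}(\tau)-\eta(p_k(\tau))|\le\delta$.
\end{itemize}
\end{thm}
\begin{proof}
A Carath\'eodory system has local solutions, and they can be continued as long as
they remain bounded \cite[Chapter~2, Section~1]{CL}. By Gronwall's inequality,
$|x_\ep|\le(|x_0|+at_0)e^{bt_0}$ on the part of $[0,t_0/\ep]$ where the solution
exists. Proposition~\ref{prop:pseudo}(i), over the ball of this radius, bounds
$y_\ep$ there for small $\ep$. So the solution reaches $t_0/\ep$.

The curves $t\mapsto x_\ep(t/\ep)$ start at $x_0$ and have a common Lipschitz
constant on $[0,t_0]$. Hence there are a subsequence $\ep_k\downarrow0$ and a
Lipschitz curve $x_*$ with $x_*(0)=x_0$ and
\[
\gamma_k:=\sup_{0\le t\le t_0}|x_{\ep_k}(t/\ep_k)-x_*(t)|\to0\,.
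\]
Take $K$ as in (ii). For large $k$, the curve
$w_k(\tau)=(\bar\nu_g{\cdot}\tau,x_{\ep_k}(\tau),y_{\ep_k}(\tau))$,
$0\le\tau\le t_0/\ep_k$, is an $\ep_k$-trajectory over $K$.

We prove (ii) first. Take $T$ from Proposition~\ref{prop:pseudo}(iii) for
$\delta/2$. For large $k$ we have $\gamma_k<\delta/2$ and $2T<t_0/\ep_k$, and so
for each $\tau\in[T,t_0/\ep_k]$ there is $(q,z)\in\A_K$ with
\[
\dd(q,p_k(\tau))<\delta\,,\qquad|z-y_{\ep_k}(\tau)|<\delta\,.
\]
Then $z\in A_{p_k(\tau)}[\delta]$, as required. If $\A_K$ is a graph, then
$z=\eta(q)$. As $\eta$ is uniformly continuous, it suffices to start from a smaller
$\delta$.

To prove (i), fix $t\in(0,t_0)$ at which $x_*$ is differentiable, and put
\[
h_k=\sqrt{\ep_k+\gamma_k}\,,\qquad I_k=[t/\ep_k,(t+h_k)/\ep_k]\,.
\]
Then $h_k\to0$, $\gamma_k/h_k\to0$ and $|I_k|\to\infty$. For large $k$, let $\mu_k$
be the image under $w_k$ of normalized Lebesgue measure on $I_k$. These are
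probability measures on the compact set $C$ of Proposition~\ref{prop:pseudo}(i),
so a subsequence converges weakly to some $\mu$. Regard $f$ as a function on $W_K$.
Along that subsequence, the slow equation gives
\begin{equation}\label{eq:deriv}
\dot x_*(t)=\lim_k\frac{x_{\ep_k}((t+h_k)/\ep_k)-x_{\ep_k}(t/\ep_k)}{h_k}
=\lim_k\int f\,d\mu_k=\int f\,d\mu\,.
\end{equation}

Invariance of $\mu$ follows by the Krylov--Bogolyubov argument. If $T>0$ and $\phi$
is bounded and Lipschitz on $W_K$, Proposition~\ref{prop:pseudo}(ii) yields
\[
\int(\phi\circ\pi_T-\phi)\,d\mu_k
=\frac1{|I_k|}\int_{I_k}\big[\phi(w_k(\tau+T))-\phi(w_k(\tau))\big]\,d\tau+o(1)\,.
\]
The first term on the right is at most $2T\sup|\phi|/|I_k|$ in absolute value.
Hence $\int\phi\circ\pi_T\,d\mu=\int\phi\,d\mu$, and $\mu$ is invariant.

Finally, each point of the support of $\mu$ is a subsequential limit of points
$w_k(\tau_k)$ with $\tau_k\in I_k$. Since $\tau_k\to\infty$ and
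$\ep_k\tau_k\to t$, it lies in $\Om(\bar\nu_g)\times\{x_*(t)\}\times\R^m$. It lies
in $\A_K$ by Proposition~\ref{prop:pseudo}(iii), and the section of $\A_K$ at
$x_*(t)$ is contained in $\A^{x_*(t)}$. Thus the projection of $\mu$ to $\R^m$
belongs to $M(x_*(t))$. By~\eqref{eq:deriv}, the inclusion holds at $t$, and
therefore almost everywhere.
\end{proof}

\end{document}
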